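\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\FF}{\mathbb F}
\newcommand{\uE}{\underline E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cent}{\mathrm C}
\newcommand{\Z}{\mathrm Z}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}

\title{On frames of eigenvectors and component groups in type $\mathsf D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
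Cabanes and Sp\"ath proved that the component group of a semisimple
centralizer in an adjoint group of type $\mathsf D$ has a lift compatible with
Frobenius endomorphisms and the graph automorphism. We give a short proof of
their theorem from linear algebra and Lang's theorem. The lift is the
stabilizer of a frame of eigenvectors. The method also gives the same statement
in types $\mathsf A$, $\mathsf B$ and $\mathsf C$.
\end{abstract}

\section*{Introduction}

Lusztig's Jordan decomposition describes the characters of a finite group of
Lie type by means of the centralizers of semisimple elements $s$ in a dual
group $\bH$. To follow an automorphism through this description, one needs to
control its action on the connected components of $\Cent_\bH(s)$. For $\bH$
adjoint of type $\mathsf D$, Cabanes and Sp\"ath \cite{CS} obtained a
decomposition
$$\Cent_\bH(s)=\Cent_\bH^\circ(s)\rtimes\check A$$
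adapted at once to a Frobenius endomorphism $F_0$ and to a group $\uE$ of field
and graph automorphisms. This is Theorem~\ref{ThA} below. It is used in
Sp\"ath's work on the McKay conjecture \cite{Sp}.

The proof in \cite{CS} first constructs an $\uE$-stable lift of the whole Weyl
group. It then conjugates $s$ into the diagonal torus and extracts a complement
from that lift, using conjugacy of maximal tori and the action of the Weyl
group of the connected centralizer on the bases of its root system. Finally,
the automorphisms are carried through this conjugation. More recently, Digne
and Michel \cite{DM25} have shown that semisimple centralizers, and their
groups of rational points, split in every connected reductive group. They use
the fundamental alcove and a type-by-type study of Tits lifts. Li
\cite[Theorem~D]{Li} derives the splitting of the algebraic centralizer from a
section of the Kottwitz homomorphism. The main theorems of these two papers
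cover many more groups, but do not include the compatibility with a second
automorphism required in Theorem~\ref{ThA}.

We construct the complement directly at $s$, with no maximal torus, root system
or Weyl group. Choose dual bases in the eigenspaces for each pair of
eigenvalues $\lambda\ne\lambda\inv$. In the eigenspaces for $1$ and $-1$,
choose orthonormal bases and \emph{omit their last vector}. The group
$\Cent_\bH^\circ(s)$ acts simply transitively on these data, taken up to a
common sign, and the whole of $\Cent_{\bH\uE}(s)$ permutes them. So any point
stabilizer is a complement, and Lang's theorem provides a point fixed by $F_0$.

From \cite[\S2]{CS} we keep the idea of splitting the larger group
$\Cent_{\bH\uE}(s)$, placing $F_0$ in the complement by Lang's theorem, and
projecting the other automorphisms onto that complement. The description of
centralizers by eigenspaces is classical (see \cite[Ch.~IV]{SS}), as is the
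identification of $\SO_m$ with the Stiefel variety of orthonormal
$(m-1)$-frames. Our contribution is to use these frames to produce the
complement.

It is asked in \cite{CS} whether Theorem~\ref{ThA} has analogues in the other
classical types. Frames give these too (Theorem~\ref{ThC}), including type
$\mathsf C_l$ with $l\geq3$, where the Weyl group does not lift (see
\cite{AH}).

\section{Notations and main theorems}

Let $\FF$ be an algebraically closed field of characteristic $p>2$, and let
$l\geq4$. Let $V=\FF^{2l}$ have basis $e_{\pm1},\dots,e_{\pm l}$ and symmetric
bilinear form $(e_i,e_j)=\delta_{i,-j}$. The adjoint group of type
$\mathsf D_l$ is $\bH=\SO(V)/\{\pm1\}$.

Let $F_p\colon V\to V$ raise all coordinates to the $p$-th power, and let
$\gamma$ be the reflection exchanging $e_l$ and $e_{-l}$. These two bijections
commute. By conjugation they induce on $\SO(V)$ and $\bH$ the standard field
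automorphism and the standard graph automorphism of order $2$ (see
\cite[1.5.5, 4.3.6]{DM20}). For $l=4$ the three graph automorphisms of order
$2$ are conjugate under triality, which commutes with $F_p$, so our choice of
$\gamma$ is no restriction. As in \cite{CS}, we put
$$\uE=\langle F_p\rangle\times\langle\gamma\rangle,\qquad
\uE^+=\{F_p^i\gamma^j\mid i\geq1,\ j=0,1\},\qquad \bH\uE=\bH\rtimes\uE .$$
Thus $\bH\uE$ is the quotient of $\SO(V)\rtimes\uE$ by the central subgroup
$\{\pm1\}$. Each $g\in\SO(V)\rtimes\uE$ acts on $V$ as an additive bijection,
and there is an automorphism $\theta$ of $\FF$, depending on $g$, with
\begin{equation}\label{semi}
g(av)=\theta(a)\,gv,\qquad (gv,gw)=\theta\big((v,w)\big)
\qquad(a\in\FF,\ v,w\in V).
\end{equation}

For $\sigma\in\bH\uE$ and $h\in\bH$ we write $\sigma(h)=\sigma h\sigma\inv$.
This is an action by homeomorphisms, so for $s\in\bH$ the identity component
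$\Cent_\bH^\circ(s)$ is normal in $\Cent_{\bH\uE}(s)$. For $F\in\uE^+$, the
finite group of $F$-fixed points is denoted by $\bH^F$, and the class of an
element $s$ in it by $[s]_{\bH^F}$.

\begin{theo}[Cabanes--Sp\"ath]\label{ThA}
Suppose that $F_0\in\uE^+$ and that $s\in\bH^{F_0}$ is semisimple. Then $\bH$
has a subgroup $\check A$ with the following two properties.
\begin{itemize}
\item[\rm(a)] $\Cent_\bH(s)=\Cent_\bH^\circ(s)\rtimes\check A$ and
$F_0(\check A)=\check A$.
\item[\rm(b)] For every $F=F_0^k$ with $k\geq1$, and every $\sigma'\in\uE$ with
$\sigma'(s)\in[s]_{\bH^F}$, some $\sigma\in\bH^F\sigma'\cap\Cent_{\bH\uE}(s)$
satisfies $\sigma(\check A)=\check A$ and $[F_0,\sigma]\in\check A$.
\end{itemize}
\end{theo}

For completeness we also prove the second theorem of \cite{CS}, which is
independent of the first. Let $\pi\colon\bH_0\to\bH$ be the simply connected
covering. It is $\uE$-equivariant, and its kernel $\Z(\bH_0)$ has order $4$.

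\begin{theo}[Cabanes--Sp\"ath]\label{ThB}
Suppose that $t\in\bH$ is semisimple with
$|\Cent_\bH(t):\Cent_\bH^\circ(t)|=4$, and that its $\bH$-class $\cC$ is stable
under $\gamma$ and under a given $F_0\in\uE^+$. Then $\cC$ contains an element
$s\in\pi(\bH_0^{F_0})$ with $\gamma(s)\in[s]_{\bH^{F_0}}$.
\end{theo}

In the next statement $F_p$ raises matrix entries to the $p$-th power. We take
for $\gamma$ the standard graph automorphism of $\PGL_n(\FF)$ when $n\geq3$,
and $\gamma=1$ for the other groups. Then $\uE$ and $\uE^+$ are defined as
before.

\begin{theo}\label{ThC}
Theorem~\ref{ThA} also holds for $\bH=\PGL_n(\FF)$ in any characteristic $p>0$,
and for $\bH=\SO_{2l+1}(\FF)$ and $\bH=\Sp_{2l}(\FF)/\{\pm1\}$ $(l\geq1)$ in
odd characteristic.
\end{theo}

We use \emph{Lang's theorem} in the following form \cite[10.1]{St}: if $F$ is a
surjective endomorphism of a connected linear algebraic group $\bK$ and $\bK^F$
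is finite, then every element of $\bK$ equals $d\inv F(d)$ for some $d\in\bK$.

\section{Frames and lifting of component groups}

\begin{prop}\label{frames}
For every semisimple $s\in\bH$, the group $\Cent_{\bH\uE}(s)$ acts on a
non-empty set $X$ on which $\Cent_\bH^\circ(s)$ is simply transitive.
\end{prop}

\begin{proof}
Let $\dot s\in\SO(V)$ be a lift of $s$. It is semisimple, so $V$ is the direct
sum of its eigenspaces $V_\lambda$. We have $(V_\lambda,V_\mu)=0$ unless
$\lambda\mu=1$, so the form puts $V_\lambda$ and $V_{\lambda\inv}$ in duality.
Hence
$\Cent_{\Or(V)}(\dot s)=\Or(V_1)\times\Or(V_{-1})\times\prod\GL(V_\lambda)$.
Here the product has one factor for each pair of eigenvalues
$\lambda\neq\lambda\inv$, and $\GL(V_\lambda)$ acts dually on
$V_{\lambda\inv}$. The identity component of this group is
$$\bL=\SO(V_1)\times\SO(V_{-1})\times\prod\GL(V_\lambda).$$
Since $\det\dot s=1$ and $\dim V$ is even, both $V_{-1}$ and $V_1$ have even
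dimension, so $-1\in\bL$. The preimage of $\Cent_{\bH\uE}(s)$ in
$\SO(V)\rtimes\uE$ is
$$N=\{g\in\SO(V)\rtimes\uE\mid g\dot sg\inv=\pm\dot s\}.$$
As $\bL$ has finite index in $N\cap\SO(V)$, we get
$\Cent_\bH^\circ(s)=\bL/\{\pm1\}$.

Define a \emph{frame} to be a set $b$ of sequences of vectors, one sequence
$b_\lambda$ in each non-zero $V_\lambda$, such that
\begin{itemize}
\item for $\lambda\neq\pm1$, $b_\lambda$ is a basis of $V_\lambda$ and
$b_{\lambda\inv}$ is its dual basis;
\item for $\lambda=\pm1$, $b_\lambda$ is an orthonormal sequence of length
$\dim V_\lambda-1$.
\end{itemize}
Frames exist because $\FF$ is algebraically closed and $p\neq2$.

\emph{The group $\bL$ is simply transitive on frames.} Indeed,
$\GL(V_\lambda)$ is simply transitive on the ordered bases of $V_\lambda$. For
$\lambda=\pm1$, a sequence $b_\lambda$ has exactly two completions to an
orthonormal basis of $V_\lambda$, which differ by the sign of the last vector.
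So exactly two isometries of $V_\lambda$ take one such sequence to another, and
exactly one of them has determinant $1$.

\emph{The group $N$ permutes the frames.} Let $g\in N$, with
$g\dot sg\inv=\eps\dot s$ and $\theta$ as in \eqref{semi}. For $v\in V_\lambda$
we have $\dot s(gv)=\eps g(\dot sv)=\eps\theta(\lambda)\,gv$, whence
$$gV_\lambda=V_{\eps\theta(\lambda)}.$$
The bijection $\lambda\mapsto\eps\theta(\lambda)$ of $\FF^\times$ commutes with
inversion and preserves $\{\pm1\}$. By \eqref{semi}, $g$ takes dual bases to
dual bases and orthonormal sequences to orthonormal sequences. So it takes
frames to frames.

We can therefore take for $X$ the set of pairs $\{b,-b\}$, where $b$ is a
frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Let $X$ be as in Proposition~\ref{frames}, and note that
$F_0\in\Cent_{\bH\uE}(s)$. Pick $y\in X$ and write $y=cF_0\cdot y$ with
$c\in\Cent_\bH^\circ(s)$. By Lang's theorem, $c=d\inv F_0(d)$ with
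$d\in\Cent_\bH^\circ(s)$. Then $cF_0=d\inv F_0d$, so $F_0$ fixes the point
$x=d\cdot y$. Let $\check B$ be the stabilizer of $x$ in $\Cent_{\bH\uE}(s)$.
Simple transitivity gives
$$\Cent_{\bH\uE}(s)=\Cent_\bH^\circ(s)\rtimes\check B,
\qquad\text{with } F_0\in\check B.$$
Put $\check A=\check B\cap\bH$. It is normal in $\check B$, and it contains
$[\check B,\check B]$ because $\uE$ is abelian. Intersecting the decomposition
with $\bH$ proves (a).

For (b), write $\sigma'(s)=h\inv sh$ with $h\in\bH^F$. Then $h\sigma'$
centralizes both $s$ and $F$. Let $\sigma$ be its image under the projection
$\Cent_{\bH\uE}(s)\to\check B$. This homomorphism fixes $F=F_0^k$, so $\sigma$
commutes with $F$. Hence $\sigma\sigma'^{-1}\in\Cent_\bH^\circ(s)h$ is an
element of $\bH$ commuting with $F$, that is, $\sigma\in\bH^F\sigma'$. Finally
$\sigma$ and $F_0$ both lie in $\check B$, so $\sigma(\check A)=\check A$ and
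$[F_0,\sigma]\in\check A$.
\end{proof}

\begin{rem}
The complement is explicit. Write $x=\{b,-b\}$, and for each eigenvalue
$\lambda=\pm1$ let $u_\lambda$ complete $b_\lambda$ to an orthonormal basis of
$V_\lambda$. Then $\check A$ consists of the images in $\bH$ of the linear maps
of determinant $1$ which, for some sign $\eps$, send every $b_\lambda$ to
$b_{\eps\lambda}$ and every $u_\lambda$ to one of $\pm u_{\eps\lambda}$.
\end{rem}

\section{Proof of Theorem B and the other classical types}

The next proof has the same classical ingredients as the one in \cite[\S3]{CS},
but does not need the parametrization of rational classes. We use Steinberg's
theorem that centralizers of semisimple elements in a simply connected
semisimple group are connected \cite[8.1]{St}.

\begin{proof}[Proof of Theorem~\ref{ThB}]
Let $t_0\in\pi\inv(t)$. The homomorphism $\Cent_\bH(t)\to\Z(\bH_0)$ given by
$\pi(g)\mapsto gt_0g\inv t_0\inv$ has kernel $\pi(\Cent_{\bH_0}(t_0))$. This
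kernel is closed, connected and of finite index, so it is $\Cent_\bH^\circ(t)$.
The hypothesis on $t$ then makes the homomorphism surjective. Thus the four
lifts of $t$ are conjugate, and $\pi\inv(\cC)$ is a single $\bH_0$-class,
stable under $F_0$ and $\gamma$.

Write $F_0(t_0)=g\inv t_0g$ with $g\in\bH_0$, and $g=d\inv F_0(d)$ by Lang's
theorem. Then $s_0=dt_0d\inv$ is fixed by $F_0$, and so is $\gamma(s_0)$. Write
$\gamma(s_0)=us_0u\inv$ with $u\in\bH_0$. Then $u\inv F_0(u)$ lies in the
connected group $\Cent_{\bH_0}(s_0)$, so it equals $c\inv F_0(c)$ for some $c$
in that group. Now $uc\inv\in\bH_0^{F_0}$ conjugates $s_0$ to $\gamma(s_0)$,
and we take $s=\pi(s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
The proof of Theorem~\ref{ThA} depends on the type of $\bH$ only through
Proposition~\ref{frames}. So it is enough to construct $X$ in each case. Let
$V$ be the natural module, and let $V_\lambda$ be the eigenspaces of a lift
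$\dot s$ of $s$ to $\GL(V)$, $\SO(V)$ or $\Sp(V)$ respectively.

\smallskip
\emph{Type $\mathsf A$.} Let $Y$ be the set of bases of $V=\FF^n$ partitioned
into an unordered set of non-empty sequences, taken up to a common scalar. Both
$\bH$ and $F_p$ act on $Y$. For $n\geq3$, let the automorphism
$\tau\colon g\mapsto{}^tg\inv$ act by passing to the dual basis for the form
$\sum v_iw_i$. This defines an action of $\bH\rtimes\langle F_p,\tau\rangle$.
That group is $\bH\uE$, since $\gamma=J\tau$, where $J\in\bH$ is the class of
the antidiagonal matrix with entries $1,-1,1,\dots$

Let $X_s\subseteq Y$ consist of the elements made of one basis of each non-zero
$V_\lambda$. This set does not depend on the lift $\dot s$. The equality
$gX_s=X_{g(s)}$ holds, for all semisimple $s$, when $g\in\bH$, $g=F_p$ or
$g=\tau$. So it holds for all $g\in\bH\uE$. Therefore $\Cent_{\bH\uE}(s)$ acts
on $X=X_s$, and
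$\Cent_\bH^\circ(s)=\big(\prod_\lambda\GL(V_\lambda)\big)/\FF^\times$ is simply
transitive on it.

\smallskip
\emph{Type $\mathsf B$.} Here $\bH=\SO(V)$, so in the notation of the proof of
Proposition~\ref{frames} we have $\Cent_\bH^\circ(s)=\bL$, and only $\eps=1$
occurs. The two assertions about frames are proved as before, and we take for
$X$ the set of frames itself.

\smallskip
\emph{Type $\mathsf C$.} We have $\Cent_\bH^\circ(s)=\bL/\{\pm1\}$, where now
$$\bL=\Cent_{\Sp(V)}(\dot s)=\Sp(V_1)\times\Sp(V_{-1})\times\prod\GL(V_\lambda),$$
with one factor for each pair of eigenvalues $\lambda\neq\lambda\inv$. For an
eigenvalue $\lambda$ of multiplicity $m$, put
$$M_\lambda=(\lambda-\lambda\inv)\,\Id_m\ \text{ if }\lambda\neq\pm1,\qquad
M_\lambda=\lambda\begin{pmatrix}0&\Id_{m/2}\\-\Id_{m/2}&0\end{pmatrix}
\ \text{ if }\lambda=\pm1.$$
A \emph{frame with multiplier $a\in\FF^\times$} is a set of ordered bases
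$b_\lambda$, one for each non-zero $V_\lambda$, such that the pairing
$V_\lambda\times V_{\lambda\inv}\to\FF$ has matrix $aM_\lambda$ in the bases
$b_\lambda$, $b_{\lambda\inv}$ for every eigenvalue $\lambda$. Each $M_\lambda$
is invertible and $M_{\lambda\inv}=-{}^tM_\lambda$. So frames with multiplier
$1$ exist, and $\bL$ is simply transitive on them.

Let $X$ be the set of all frames up to a common scalar. Scaling a frame by $z$
scales its multiplier by $z^2$, so each element of $X$ contains exactly two
frames $\pm b$ with multiplier $1$. Hence $\bL/\{\pm1\}$ is simply transitive
on $X$. Finally, let $g\in\Sp(V)\rtimes\uE$ satisfy $g\dot sg\inv=\eps\dot s$
with $\eps=\pm1$, and let $\theta$ be as in \eqref{semi}. Then
$gV_\lambda=V_{\eps\theta(\lambda)}$ and
$\theta(M_\lambda)=\eps M_{\eps\theta(\lambda)}$. So $g$ takes frames with
multiplier $a$ to frames with multiplier $\eps\theta(a)$, and
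$\Cent_{\bH\uE}(s)$ acts on $X$.
\end{proof}

\begin{thebibliography}{DM25}

\bibitem[AH]{AH} J.~Adams and X.~He, Lifting of elements of Weyl groups.
\emph{J. Algebra} \textbf{485} (2017), 142--165.

\bibitem[CS]{CS} M.~Cabanes and B.~Sp\"ath, On semisimple classes and component
groups in type $\mathsf D$. arXiv:2209.13922.

\bibitem[DM20]{DM20} F.~Digne and J.~Michel, \emph{Representations of Finite
Groups of Lie Type}, second edition. London Math. Soc. Student Texts 95,
Cambridge University Press, 2020.

\bibitem[DM25]{DM25} F.~Digne and J.~Michel, Centralisers of semisimple
elements are semidirect products. arXiv:2512.19164.

\bibitem[Li]{Li} Y.~W.~Li, Sections of the Kottwitz homomorphism and affine
pinnings. arXiv:2611.11363.

\bibitem[Sp]{Sp} B.~Sp\"ath, Extensions of characters in type $\mathsf D$ and
the inductive McKay condition, II. arXiv:2304.07373.

\bibitem[SS]{SS} T.~A.~Springer and R.~Steinberg, Conjugacy classes. In
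\emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in
Math. 131, Springer, 1970, 167--266.

\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}.
Mem. Amer. Math. Soc. 80, 1968.

\end{thebibliography}
\end{document}
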